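\documentclass[11pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Alt}{\mathrm{Alt}}
\newcommand{\Rep}{\mathrm{Rep}}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defi}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\vs}{\vspace{0.3cm}}
\newcommand{\vsp}{\vspace{0.1cm}}


\begin{document}

\title{On the flows arising from spaces of left-orderings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The left-orderings of a finitely generated group, taken modulo their
convex subgroups, form its Deroin space: a compact flow whose orbits
are the actions of the group on the line. We show that a flow without
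fixed points on a compact metrizable space arises in this way if and
only if it is reversed by a fixed-point-free involution. We also
characterize the flows without periodic orbits that arise, and settle
the general case up to periodic orbits.
\end{abstract}

\section{Introduction}

The left-orderings of a group $G$ form a compact, totally
disconnected space $\mathcal{LO}(G)$ \cite{sikora}. Rivas and Tessera
proved that, for a countable virtually solvable group, this space is
a Cantor set as soon as it is infinite \cite{RT}. Their work also
shows how much is lost by remembering only the topology. They draw
the Cantor set of $SOL=\Z^2\rtimes\Z$ as two circles joined by four
lines, each line being traced by the orderings induced from one
affine action as the reference point moves.

Every finitely generated left-orderable group has a picture of this
kind. Identify two left-orderings when they have the same maximal
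proper convex subgroup and agree outside of it. The quotient is a
compact metrizable space $\D(G)$, the {\em Deroin space} of $G$, and
moving the reference point defines a flow on it; see
\cite{deroin,DKNP}, \cite[Chapter 14]{BMRT moving} or \S\ref{sec
deroin}. The orbits of this flow are the actions of $G$ on the line
without global fixed points, up to semi-conjugacy. For $SOL$ one gets
two fixed points joined by four orbits. This flow has become a basic
tool of the subject; it underlies, for instance, the proof that
higher rank lattices are not left-orderable \cite{DH}.

Brum, Matte Bon, Rivas and Triestino asked which flows are Deroin
spaces \cite{BMRT}. There is a necessary condition. Call {\em
reversal} of a flow a fixed-point-free involution which is an
equivalence between the flow and its time-reverse. Call it {\em
spherical} if the fixed point set of the flow is either empty or
equivariantly homeomorphic to a sphere with its antipodal map.
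Flipping orderings gives a spherical reversal of $\D(G)$, the sphere
being that of the actions by translations. In the other direction, it
is proved in \cite{BMRT} that a flow with a reversal and without
fixed points is a Deroin space provided that it is expansive, that
its non-periodic points are dense, and that the space has dimension
one. These flows are suspensions of subshifts. We show that none of
the three hypotheses is needed, and that fixed points can be allowed.
Here and below, a fixed point is not counted as a periodic orbit.

\begin{thm}\label{teo main} {\em Consider a flow on a compact
metrizable space which either has no fixed point or has no periodic
orbit. It is equivalent to the Deroin space of a finitely generated
left-orderable group if and only if it admits a spherical reversal.}
\end{thm}

Since $\D(G)$ has a fixed point exactly when $G$ surjects onto $\Z$,
we obtain

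\begin{cor} {\em The Deroin spaces of finitely generated groups with
finite abelianization are exactly the flows without fixed points
which admit a reversal. For instance, the geodesic flow of every
closed Riemannian manifold is a Deroin space.}
\end{cor}

Applied to the product of a compact space with a circle, the theorem
gives

\begin{cor}\label{cor moduli} {\em A Hausdorff space is homeomorphic
to the space of semi-conjugacy classes of actions on the line,
without global fixed points, of some finitely generated group if and
only if it is compact, metrizable and admits a fixed-point-free
involution.}
\end{cor}

When fixed points and periodic orbits coexist, a spherical reversal
is not enough: periodic orbits must then accumulate on a fixed point
(Remark \ref{rem twist}). We do not have an exact characterization in
this case. However, periodic orbits are all that can be missing.

\begin{thm}\label{teo general} {\em Let $Y$ be a flow on a compact
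metrizable space which admits a spherical reversal. Then $Y$ is
equivalent to a closed invariant subset of the Deroin space of a
finitely generated left-orderable group, whose complement is a union
of periodic orbits. This complement is empty if $Y$ has no fixed
point, or if $Y$ has no periodic orbit.}
\end{thm}

The groups in \cite{BMRT} are variants of the groups of piecewise
linear homeomorphisms of suspension flows of Matte Bon and Triestino
\cite{MT}, which are related to the simple groups of Hyde and Lodha
\cite{HL}. From these works we take the idea of letting a group act
along the orbits of the flow, commuting with the reversal. Their
finite generating sets come from the finite alphabet of a subshift,
and a general flow offers nothing of the sort.

\subsection*{Remarks about the proof}

We start with the uncountable group of {\em all} homeomorphisms that
slide along the orbits and commute with the reversal. In the absence
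of fixed points, we show that each of its left-orderings has a
reference point in the flow (Theorem \ref{teo base point}; compare
with Militon's classification of the actions of homeomorphism groups
on one-manifolds \cite{militon}). All the inequalities we need come
from the Klein bottle relation $uvu^{-1}=v^{-1}$, which forces $v$ to
be infinitesimal with respect to $u$. This is the simplest case of
the rigidity of Tararin's groups, which is also exploited in
\cite{RT}.

By compactness the conclusion passes to a countable subgroup, which
we then encode in finitely many infinite products. The encoding
follows Anderson \cite{anderson} and Calegari and Freedman \cite{CF}
(see also \cite{LM}). The new point is to insert a Klein bottle
relation at every scale, so that the extra generators create no extra
actions. Finally, to deal with fixed points, we slow down the flow
near them and replace them by a boundary on which nothing is fixed.
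The unwanted actions carried by this boundary are then destroyed by
adding elements which move its orbits off themselves.

\subsection*{Organization of the paper}

The background on Deroin spaces, flows and their groups is collected
in \S\ref{preliminaries}. In \S\ref{sec big group} we study the
orderings of the full group of a flow without fixed points. In
\S\ref{sec nonsingular} we pass to a finitely generated subgroup,
which proves our results for these flows. Fixed points are treated in
\S\ref{sec proof}.

\begin{rem}
By a flow we mean a continuous action of $\R$ on a compact metrizable
space $Y$, and we write $y+t$ for the position of $y$ at time $t$. As
in \cite{BMRT}, an {\em equivalence} of flows is a homeomorphism $f$
such that, for every $y$, one has $f(y+t)=f(y)+\alpha(t)$ for some
increasing homeomorphism $\alpha$ of $\R$ fixing $0$.
\end{rem}

\section{Preliminaries}\label{preliminaries}

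\subsection{The Deroin space}\label{sec deroin}

All actions on the line are by increasing homeomorphisms. An action
is {\em irreducible} if it has no global fixed point, and {\em
cyclic} if its image is an infinite cyclic group of translations. Let
$\Rep(G)$ be the space of irreducible actions of $G$, with the
compact-open topology. It carries the {\em translation flow}
$\rho^s(g)(t)=\rho(g)(t+s)-s$.

A {\em semi-conjugacy} from $\rho$ to $\rho'$ is a non-decreasing map
$h:\R\to\R$ with $h\circ\rho(g)=\rho'(g)\circ h$ for all $g$. It is
{\em pointed} if $h(0)=0$. If $\rho'$ is minimal, then $h$ has dense
image, so it is continuous and onto. Note that
\begin{equation}\label{eq sign}
\rho'(g)(h(\xi))>h(\xi)\;\Rightarrow\;\rho(g)(\xi)>\xi .
\end{equation}
Recall also that an irreducible action of a finitely generated
Abelian group is semi-conjugate to an action by translations
\cite{plante}.

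\begin{defi}\label{def deroin}
A {\em Deroin space} of a finitely generated group $G$ is a compact
subset $\D\subset\Rep(G)$, invariant under the translation flow and
made of minimal or cyclic actions, such that every $\rho\in\Rep(G)$
has a pointed semi-conjugacy to exactly one element $r(\rho)$ of
$\D$.
\end{defi}

\begin{thm}[\cite{deroin,DKNP,BMRT moving}, see {\cite[\S3]{BMRT}}]
\label{teo deroin} {\em Every finitely generated group has a Deroin
space $\D$. The retraction $r:\Rep(G)\to\D$ is continuous, and its
restriction to any other Deroin space is an equivalence of flows. Two
actions are semi-conjugate if and only if their images under $r$ lie
on the same orbit.}
\end{thm}

If $h$ is a pointed semi-conjugacy from $\rho$ to $r(\rho)$, the
definition gives
\begin{equation}\label{eq retraction}
r(\rho^s)=r(\rho)^{h(s)}.
\end{equation}
The following is the ``only if'' part of Theorem \ref{teo main}. It
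is essentially contained in \cite{BMRT}.

\begin{prop} {\em Every Deroin space has a spherical reversal.}
\end{prop}

\noindent{\em Proof:} Put $\bar\rho(g)(t)=-\rho(g)(-t)$. This
reflection reverses the translation flow and takes $\D$ to another
Deroin space. So $\sigma(\rho)=r(\bar\rho)$ is an equivalence between
$\D$ and its time-reverse. It is an involution, since the reflection
respects pointed semi-conjugacies. If $\sigma(\rho)=\rho$, then by
(\ref{eq sign}) no $\rho(g)$ moves $0$ to the right, contrary to
irreducibility.

The fixed points of the flow are the actions by translations which
belong to $\D$. If $\rho$ is an action by translations, so is
$r(\rho)$: this is clear if $r(\rho)$ is cyclic, and follows from
(\ref{eq retraction}) if it is minimal. Two such actions are
semi-conjugate exactly when they are positively proportional. Hence
the fixed point set maps homeomorphically onto
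$(\mathrm{Hom}(G,\R)\setminus\{0\})/\R_{>0}$, and $\sigma$ becomes
the antipodal map. $\hfill\square$

\begin{rem}\label{rem twist}
Suppose that $\rho\in\D$ lies on a periodic orbit of period $p$, and
that $\chi:G\to\Z$ is a non-trivial homomorphism. The action $\rho$
is minimal and is not semi-conjugate to an action by translations, so
$\rho([G,G])$ has no fixed point. Since $\rho$ commutes with the
translation by $p$, the {\em twists} $\rho_k(g)=\rho(g)+kp\chi(g)$
are actions of $G$. They agree with $\rho$ on $[G,G]$, so $r(\rho_k)$
is not a fixed point, and by (\ref{eq retraction}) it lies on a
periodic orbit. After rescaling by $1/k$, the actions $\rho_k$
converge to the action by translations $p\chi$. Thus the points
$r(\rho_k)$ converge to a fixed point.
\end{rem}

\subsection{Time changes}

Let $Y$ be a flow, $\Sigma$ its set of fixed points, and
$Y^\circ=Y\setminus\Sigma$. A function on $Y$ or $Y^\circ$ is {\em
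smooth} if it is continuous and its derivatives $f',f'',\ldots$ along
the flow exist and are continuous. Convolution along the flow turns
continuous functions into smooth ones. This provides smooth
approximations and smooth partitions of unity.

Given a continuous $\varepsilon:Y^\circ\to(0,1]$, we put
$\lambda_y(t)=\int_0^t ds/\varepsilon(y+s)$. The {\em flow slowed
down by $\varepsilon$} takes time $\lambda_y(t)$ to go from $y$ to
$y+t$. Being slower than the original flow, it extends continuously
by the identity on $\Sigma$, and the two flows are equivalent. The
derivative of $f$ along the new flow is $\varepsilon f'$.

\begin{lem} {\em If $\sigma$ is a reversal, then after a change of
time we have $\sigma(y+t)=\sigma(y)-t$ for all $y$ and $t$.}
\end{lem}

\noindent{\em Proof:} For $y\in Y^\circ$ there is a unique increasing
homeomorphism $\alpha(y,\cdot)$ fixing $0$ with
$\sigma(y+t)=\sigma(y)-\alpha(y,t)$. By uniqueness,
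$$\alpha(y,t+s)=\alpha(y,t)+\alpha(y+t,s),\qquad
\alpha(\sigma(y),-\alpha(y,t))=-t.$$
We claim that $\alpha$ is continuous. Let $(y_k,t_k)\to(y,t)$. By the
first identity, monotonicity and symmetry, it is enough to treat the
case where $t$ is positive and less than the (possibly infinite)
period of $y$. Then $a=\alpha(y,t)$ is less than the period $p$ of
$\sigma(y)$. If $\alpha(y_k,t_k)\geq b$ along a subsequence, with
$a<b<p$, then in the limit $\sigma(y)-b$ belongs to
$\sigma(y+[0,t])=\sigma(y)-[0,a]$, which is absurd. So every limit
value $a'$ of $\alpha(y_k,t_k)$ lies in $[0,a]$. It satisfies
$\sigma(y)-a'=\sigma(y)-a$, hence $a'=a$.

Now let the new flow take time $t+\alpha(y,t)$ to go from $y$ to
$y+t$. It is slower than the old one, so it extends to $\Sigma$, and
the second identity gives the conclusion. $\hfill\square$

\vsp

From now on all reversals satisfy $\sigma(y+t)=\sigma(y)-t$. Note
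that $\sigma(y)$ never lies on the orbit of $y$, for $\sigma(y)=y+t$
would make $y+t/2$ a fixed point of $\sigma$.

\subsection{The group of a reversible flow}

Let $H(Y)$ be the set of continuous functions $\tau:Y\to\R$ such that
$\tau\circ\sigma=-\tau$ and $t\mapsto t+\tau(y+t)$ is strictly
increasing for every $y$. We denote an element by $g$ and the
corresponding function by $\tau_g$, and we put
$$g(y)=y+\tau_g(y),\qquad \rho_y(g)(t)=t+\tau_g(y+t).$$
The rule $\tau_{gh}(y)=\tau_h(y)+\tau_g(h(y))$ makes $H(Y)$ a group,
which acts on $Y$ by homeomorphisms. Each $\rho_y$ is an action on
the line, depending continuously on $y$, and $\rho_{y+s}=\rho_y^s$.
Together these actions are faithful, so $H(Y)$ is left-orderable.

We write $\|g\|=\sup|\tau_g|$ and $P(g)=\{\tau_g>0\}$. The {\em
support} of $g$ is the open set
$\{\tau_g\neq0\}=P(g)\cup\sigma P(g)$. Observe that
$P(wgw^{-1})=w(P(g))$, and that $\tau_{g^{-1}h}$ has everywhere the
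sign of $\tau_h-\tau_g$.

If the elements $g_j$ have disjoint supports and $\|g_j\|\to0$, then
$\sum\tau_{g_j}$ defines an element $\prod g_j$ of $H(Y)$. When this
applies to the conjugates $u^jku^{-j}$, we put
$$\Alt_u(k)=\prod_{j\in\Z}u^jk^{(-1)^j}u^{-j},\qquad
\Pi_u(k)=\prod_{j\geq0}u^jku^{-j}.$$
Say that $u$ {\em inverts} $v$ if $uvu^{-1}=v^{-1}$. Then $u$ inverts
$\Alt_u(k)$, and $[\Pi_u(k),u]=k$, where $[a,b]=aba^{-1}b^{-1}$.

\begin{lem}\label{lem fragmentation} {\em Let $V_1,\ldots,V_m$ be an
open cover of $Y$. There are compact sets $K_i\subset V_i$ and
$\delta>0$ such that, for every integer $q\geq1$, every $g$ with
$\|g\|\leq q\delta$ is a product $k_1\cdots k_{qm}$, where
$P(k_j)\subset P(g)\cap K_i$ for $j\equiv i \pmod m$.}
\end{lem}

\noindent{\em Proof:} Take a smooth partition of unity
$\chi_1,\ldots,\chi_m$, with $\chi_i$ vanishing outside a compact set
$K_i\subset V_i$, and take $\delta$ with $\delta\sum|\chi_i'|\leq1/2$.
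Let $\beta_j$ be the sum of the first $j$ terms of the periodic
sequence $\delta\chi_1,\ldots,\delta\chi_m,\delta\chi_1,\ldots$, so
that $|\beta_j'|\leq1/2$. Let $\tau_j$ be the median of the three
functions $-\beta_j\circ\sigma$, $\tau_g$ and $\beta_j$. It is odd
under $\sigma$, and a median of strictly increasing functions is
strictly increasing. So $\tau_j$ defines an element $g_j\in H(Y)$,
with $g_0=id$ and $g_{qm}=g$. The inequality
$\tau_j(y)>\tau_{j-1}(y)$ requires $\tau_g(y)>0$ and
$\beta_j(y)>\beta_{j-1}(y)$. We take $k_j=g_{j-1}^{-1}g_j$.
$\hfill\square$

\vsp

It is enough that the $V_i$ cover $\overline{P(g)}$. Indeed, one can
add the complement of this set to the cover, and the corresponding
factors are trivial.

\subsection{Tubes and bumps}

Let $X$ be a flow with a reversal and {\em without fixed points}, and
let $H=H(X)$.

\begin{defi}
A {\em tube} is an open set $R\subset X$, disjoint from $\sigma R$,
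such that $d_R(x)=\inf\{|t|:x+t\notin R\}$ is finite and continuous
on $X$. Its {\em plaques} are the maximal orbit segments contained in
it.
\end{defi}

Continuity of $d_R$ means that the closed sets $\{t:x+t\notin R\}$
vary continuously with $x$. So the image of a tube under $\sigma$ or
under an element of $H$ is a tube. Suppose that $R_1,R_2,\ldots$ are
tubes, that all the sets $R_j$ and $\sigma R_j$ are disjoint, and
that $\sup d_{R_j}\to0$ if the family is infinite. Then $\bigcup R_j$
is a tube, with function $\sum d_{R_j}$.

Every $x\in X$ is the midpoint of a plaque of an arbitrarily small
tube. Indeed, by Whitney's theorem on local sections \cite{whitney},
there are a locally compact set $U_0\ni x$ and $\eta>0$ such that
$(u,t)\mapsto u+t$ is a homeomorphism from $U_0\times(-\eta,\eta)$
onto an arbitrarily small open set. Choose a continuous, compactly
supported $\ell:U_0\to[0,\eta)$ with $\ell(x)>0$, and take
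$R=\{u+t:|t|<\ell(u)\}$. It follows that {\em two points $x,x'$ with
$x'\neq\sigma(x)$ always lie in a common tube.}

The plaques of a tube $R$ have bounded length, and the forward and
backward exit times are continuous on $R$. So, if $U$ is the set of
midpoints of plaques, then $(u,t)\mapsto u+t\,d_R(u)$ is a
homeomorphism from $U\times(-1,1)$ onto $R$. We call these the {\em
linear coordinates}. Let $H_R$ be the group of elements of $H$
supported in $R\cup\sigma R$. Such an element is determined by its
restriction to $R$, and we shall describe its support by the part
lying in $R$.

\begin{lem} {\em Every homeomorphism $g$ of $R$ which preserves each
plaque and its orientation defines an element of $H_R$.}
\end{lem}

\noindent{\em Proof:} Let $\tau(x)$ be the time from $x$ to $g(x)$
along the plaque if $x\in R$, and $\tau(x)=0$ otherwise. It is enough
to check that $\tau$ is continuous at the points outside $R$; we then
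take $\tau_g=\tau-\tau\circ\sigma$. If it is not, there are
$x_j\in R$ with $d_R(x_j)\to0$ and $|\tau(x_j)|\geq2\delta>0$. The
point $x_j'$ halfway between $x_j$ and $g(x_j)$ lies in the compact
set $K=\{d_R\geq\delta\}\subset R$. Now $x_j$ lies between
$g^{-1}(x_j')$ and $x_j'$, and $d_R$ is concave on plaques. So
$d_R(x_j)$ is at least the minimum of $d_R$ on $K\cup g^{-1}(K)$,
a contradiction. $\hfill\square$

\vsp

A {\em bump} on $R$ is an element $c\in H$ with $P(c)=R$. By the
lemma, every tube carries a bump. Parametrizing the segment from $u$
to $c(u)$ linearly by $[0,1]$, and iterating $c$, we get {\em
$c$-coordinates} $R\simeq U\times\R$ in which $c(u,t)=(u,t+1)$. We
put $c^s(u,t)=(u,t+s)$. This is a bump on $R$ if $s>0$, and on
$\sigma R$ if $s<0$.

A segment of length $3\delta$ in a plaque contains a segment of
length $\delta$ lying in the compact set $\{d_R\geq\delta\}$. Along
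the latter, in either kind of coordinates, $t$ stays bounded and
increases by a definite amount. This has two consequences. First,
$\|c^s\|\to0$ as $s\to0$. Second, if $g_j\in H_R$ is supported in
$U\times I_j$ and the intervals $I_j$ are disjoint, then
$\|g_j\|\to0$, so that $\prod g_j$ exists. In given coordinates, we
regard a homeomorphism of the second factor as an element of $H_R$.

\subsection{Pseudo-orderings}

We borrow this term from \cite{RT}. For us a {\em pseudo-ordering} of
a group is a left-invariant total preorder $\preceq$. Each element
$g$ has a {\em sign}: $g\succ id$, $g\sim id$ or $g\prec id$. The
pseudo-ordering is {\em trivial} if $g\sim id$ for all $g$. For the
topology of pointwise convergence of signs, the pseudo-orderings of a
group form a compact space.

An element and its positive powers have the same sign. In particular
the subgroup $C=\{g\sim id\}$ is {\em closed under square roots},
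meaning that $g^2\in C$ implies $g\in C$. The same holds for the
stabilizer, under left multiplication, of a final segment of the
group, because final segments are totally ordered by inclusion.

\begin{lem}\label{lem klein} {\em Suppose that $u$ inverts $v$.
\begin{itemize}
\item In every pseudo-ordering, $uv$ has the sign of $u$.
\item A subgroup closed under square roots which contains $u$ also
contains $v$.
\item In every action on the line, $v(\xi)$ lies in the closed
interval between $u^{-1}(\xi)$ and $u(\xi)$, for all $\xi\in\R$.
\end{itemize}}
\end{lem}

\noindent{\em Proof:} We have $(uv)^2=u^2$. This gives the first two
statements, and shows that $uv(\xi)$ lies between $\xi$ and
$u^2(\xi)$. $\hfill\square$

\section{The pseudo-orderings of $H(X)$}\label{sec big group}

In this section and the next one, $X$ is a flow with a reversal and
without fixed points, and $H=H(X)$. Our goal here is the following
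statement, in which no continuity is assumed.

\begin{thm}\label{teo base point} {\em For every non-trivial
pseudo-ordering $\preceq$ of $H$, there is $x\in X$ such that
$g\succ id$ whenever $\tau_g(x)>0$.}
\end{thm}

We fix such a pseudo-ordering. We first show that a bump dominates
everything which is compactly supported in its tube.

\begin{lem}\label{lem dominate} {\em Let $c$ be a bump on $R$, and
let $k\in H$ satisfy $\overline{P(k)}\subset R$. Then
$k\succeq c^n$ for some $n\in\Z$. If $c\sim id$, then $k\sim id$.}
\end{lem}

\noindent{\em Proof:} We show that every subgroup $C$ of $H$ which is
closed under square roots and contains $c$ must contain $k$. The
lemma follows by applying this to the stabilizer of the final segment
$\{g: g\succeq c^n\text{ for some }n\}$, and to $\{g\sim id\}$.

In $c$-coordinates, $k$ is supported in $U\times J$, where $J$ is a
compact interval inside $(-M,M)$ for some integer $M$. Put
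$z=c^{2M}$. By Lemma \ref{lem klein}, $\Alt_z(g)\in C$ for every $g$
supported in $U\times(-M,M)$.

Choose a homeomorphism $b$ with support $(-M,M)$ having $J$ in the
interior of a fundamental domain. Choose $m_0$ supported in that
domain with $m_0(J)\cap J=\emptyset$, and put $m=\Alt_b(m_0)$. The
element $\Alt_z(b)\in C$ agrees with $b$ on $U\times(-M,M)$, so it
inverts $m$. Hence $m\in C$. The intervals $m^j(J)$ are disjoint, and
$\Pi_m(k)$ is supported in $U\times(-M,M)$. Therefore
$$k=[\Pi_m(k),m]=[\Alt_z(\Pi_m(k)),m]\in C.\eqno\square$$

\begin{lem}\label{lem same sign} {\em Under the same hypotheses, $ck$
has the sign of $c$.}
\end{lem}

\noindent{\em Proof:} If $c\sim id$ this follows from Lemma \ref{lem
dominate}. Otherwise, up to flipping $\preceq$, we assume that
$c\succ id$. We work in $c$-coordinates. By Lemma \ref{lem
fragmentation} we can write $k=k_1\cdots k_q$, where
$\overline{P(k_j)}$ lies in a tube $R_j\subset U\times(t_j,t_j+1)$.

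Assume inductively that $f=ck_1\cdots k_{j-1}\succ id$. No $k_i$
moves a point of $R$ backwards, so $f$ increases $t$ by at least $1$.
The tubes $f^n(R_j)$, $n\in\Z$, are therefore disjoint and leave
every compact subset of $R$, so the lengths of their plaques tend to
$0$. If $e$ is a bump on $R_j$, it follows that $\hat e=\Alt_f(e)$ is
a bump on the tube
$$\bigcup_{n\text{ even}}f^n(R_j)\;\cup\bigcup_{n\text{ odd}}\sigma
f^n(R_j).$$
By Lemma \ref{lem dominate}, $k_j\succeq\hat e^{\,n}$ for some $n$.
Since $f$ inverts $\hat e^{\,n}$, Lemma \ref{lem klein} gives
$fk_j\succeq f\hat e^{\,n}\succ id$. $\hfill\square$

\vsp

We can now find the point $x$.

\begin{lem}\label{lem point} {\em There is $x\in X$ such that every
bump $c$ with $x\in P(c)$ satisfies $c\succ id$.}
\end{lem}

\noindent{\em Proof:} Otherwise, by compactness, there are bumps
$c_1,\ldots,c_m\preceq id$ whose tubes $R_1,\ldots,R_m$ cover $X$.
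Let $K_i\subset R_i$ and $\delta$ be given by Lemma \ref{lem
fragmentation}, and put $w_i=c_{i+1}\cdots c_m$. Replacing each $c_i$
by $c_i^{1/n}$ with $n$ large does not change its sign. So we may
assume that $\|c_1\cdots c_m\|\leq\delta$ and that
$w_i(K_i)\subset R_i$ for all $i$. Then
$(c_1\cdots c_m)^{-1}=k_1\cdots k_m$ with $P(k_i)\subset K_i$, and
$$id=c_1\cdots c_m\,k_1\cdots k_m=(c_1\,w_1k_1w_1^{-1})\cdots
(c_m\,w_mk_mw_m^{-1}).$$
By Lemma \ref{lem same sign}, the $i$-th factor on the right has the
sign of $c_i$. None of them is positive, so $c_i\sim id$ for all $i$.
Lemmas \ref{lem dominate} and \ref{lem fragmentation} now show that
$\preceq$ is trivial, a contradiction. $\hfill\square$

\vs

\noindent{\em Proof of Theorem \ref{teo base point}:} Let $x$ be as
in Lemma \ref{lem point}.

\begin{itemize}
\item{\bf Step 1.} {\em If $c$ is a bump with $x\in P(c)$, and
$\tau_k$ vanishes near $x$, then $ck\succ id$.}

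Write $k=k_1\cdots k_q$, where $\overline{P(k_j)}$ lies in a tube
$R_j$ whose closure avoids $x$ and $\sigma(x)$. Choose a tube
$R_0\ni x$ which is disjoint from all the $R_j\cup\sigma R_j$ and
which, in $c$-coordinates, lies in some $U\times(t_0,t_0+1)$. Let $e$
be a bump on $R_0$, and $c_j$ a bump on $R_j$. For every $n\in\Z$,
$e^{1/q}c_j^n$ is a bump whose tube contains $x$, so it i\-s
positive. By Lemma \ref{lem dominate}, $e^{1/q}k_j\succ id$. Since
$e^{1/q}$ commutes with the $k_j$, we get $ek\succ id$. Finally
$ce^{-1}$ is a bump on $P(c)$, so $ck=(ce^{-1})(ek)\succ id$.

\item{\bf Step 2.} {\em If $R\ni x$ is a tube and
$0<\tau_g(x)<d_R(x)$, then $g\succ id$.}

Take coordinates $R\simeq U\times\R$ with $x=(u_0,0)$. On a
neighborhood $U_0\times[-\eta,\eta]$ of $x$, we have
$g(u,t)=(u,g_u(t))$ with $g_u(t)>t$. Extend $g_u$ to $\R$ with slope
$1$, and interpolate linearly between $g_u$ and $t\mapsto t+1$ using
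a cut-off function of $u$. This gives a bump $c$ on $R$ with
$\tau_c=\tau_g$ near $x$. Step 1 applies to $k=c^{-1}g$.

\item{\bf Step 3.} {\em The general case.}

Call $t>0$ {\em good} if every $g$ with $\tau_g(x)=t$ is positive. By
Step 2, small numbers are good. Suppose that some number is not good,
and let $t_*>0$ be the infimum of such numbers. Since
$x+t_*\neq\sigma(x)$, there is a bump $c$ whose tube contains $x$ and
$x+t_*$. If $t_1<t_*\leq t_2$ are close to $t_*$, then
$\rho_x(c^s)(t_1)=t_2$ for some $s>0$. So $\tau_g(x)=t_2$ implies
$\tau_{c^{-s}g}(x)=t_1$, whence $g=c^s(c^{-s}g)\succ id$. Thus all
$t_2\geq t_*$ close to $t_*$ are good, a contradiction.
$\hfill\square$
\end{itemize}

\section{Flows without fixed points}\label{sec nonsingular}

\subsection{Subgroups with no extra actions}

We give $H$ the separable metric $\sup|\tau_g-\tau_h|$.

\begin{defi}
A countable subgroup $\Gamma\subset H$ is {\em saturated} if it is
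dense and each of its pseudo-orderings extends to $H$. An element
$f\in H$ is {\em controlled} by $\Gamma$ if, for every
$\varepsilon>0$, there are $\gamma,u\in\Gamma$ such that
$\|u\|\leq\varepsilon$ and $u$ inverts $f\gamma^{-1}$.
\end{defi}

Elements of $\Gamma$ are clearly controlled by $\Gamma$.

\begin{prop}\label{prop rigid} {\em Let $\Gamma$ be saturated, and
let $N\subset H$ be generated by $\Gamma$ and a set of elements
controlled by $\Gamma$. Consider the $\rho_x$ as actions of $N$.
\begin{enumerate}
\item Each $\rho_x$ is minimal. If $x\neq x'$, there is
$\gamma\in\Gamma$ with $\tau_\gamma(x)>0>\tau_\gamma(x')$.
\item If $h$ and $h'$ are semi-conjugacies from an action $\rho$ of
$N$ to $\rho_x$ and $\rho_{x'}$ respectively, then
$x+h(\xi)=x'+h'(\xi)$ for all $\xi\in\R$.
\item Every irreducible action of $N$ has a pointed semi-conjugacy to
some $\rho_x$.
\end{enumerate}}
\end{prop}

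\noindent{\em Proof:} Powers $c^s$ of bumps show that the orbits of
$\rho_x(H)$ are open, so this action is transitive. If $x\neq x'$,
a bump on a tube containing $x$ and $\sigma(x')$ is positive at $x$
and negative at $x'$. Statement 1 follows by density of $\Gamma$.

If $x+h(\xi)\neq x'+h'(\xi)$, take $\gamma$ positive at the first
point and negative at the second. By (\ref{eq sign}), $\rho(\gamma)$
moves $\xi$ both to the right and to the left. This proves statement
2.

Let $\rho$ be an irreducible action of $N$. Let $f$ be one of the
controlled generators, and write $f=v\gamma$, where $u$ inverts $v$,
$\gamma,u\in\Gamma$ and $\|u\|\leq\varepsilon$. By Lemma \ref{lem
klein}, a point fixed by $\rho(\Gamma)$ is fixed by $\rho(v)$, hence
by $\rho(f)$. So $\rho(\Gamma)$ has no fixed point, and its orbits
are unbounded in both directions. Comparing the points
$\rho(\gamma)(0)$ defines a non-trivial pseudo-ordering of $\Gamma$.
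Extend it to $H$, and let $x$ be given by Theorem \ref{teo base
point}. For $\gamma_1,\gamma_2\in\Gamma$ we get
$$\tau_{\gamma_1}(x)<\tau_{\gamma_2}(x)\;\Rightarrow\;
\rho(\gamma_1)(0)<\rho(\gamma_2)(0).$$
Therefore
$h(\xi)=\sup\{\tau_{\gamma_1}(x):\gamma_1\in\Gamma,\
\rho(\gamma_1)(0)\leq\xi\}$ is finite, and is a pointed
semi-conjugacy from $\rho|_\Gamma$ to $\rho_x|_\Gamma$.

It remains to see that $h$ is equivariant under $f$. By Lemma
\ref{lem klein}, both $h(\rho(v)(\xi))$ and $\rho_x(v)(h(\xi))$ lie
between the two points $\rho_x(u^{\pm1})(h(\xi))$, so they differ by
at most $2\varepsilon$. Replacing $\xi$ by $\rho(\gamma)(\xi)$ gives
$|h\circ\rho(f)-\rho_x(f)\circ h|\leq2\varepsilon$, and $\varepsilon$
is arbitrary. $\hfill\square$

\subsection{Finite generation}

\begin{prop}\label{prop generation} {\em Let $L$ be a countable
subgroup of $H$, and let $A$ be a countable group acting on $H$ by
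automorphisms. There are an $A$-invariant saturated subgroup
$\Gamma\supset L$, and finitely many elements controlled by $\Gamma$
which generate a group containing $\Gamma$.}
\end{prop}

\noindent{\em Proof:} Fix open intervals
$0\in J'\Subset J\Subset D\Subset I\Subset(-1,1)$, and increasing
homeomorphisms $z,T,S$ of $(-1,1)$ such that:
\begin{itemize}
\item $z$ is supported in $I$, the intervals $z^j(D)$, $j\in\Z$, are
disjoint, and each $z^j$ is affine on $D$;
\item $T$ is affine on $I$, and $T(I)\subset D\setminus J$;
\item $S$ is supported in $J$, and the intervals $S^j(J')$ are
disjoint.
\end{itemize}
The maps $z^jT:I\to I$ are affine, have disjoint images, and have
slope at most $\mu=|T(I)|/|D|<1$.

Choose finitely many tubes such that, in their linear coordinates,
the sets $U\times J'$ cover $X$. In each of them, regard $z,T,S$ as
elements of $H$, and for $k$ supported in $U\times I$ put
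$$\Theta(k)=\Alt_z(TkT^{-1}).$$
This element is supported in $U\times\bigcup_jz^jT(I)$, and on the
$j$-th piece it is a copy of $k^{(-1)^j}$. Hence:
\begin{itemize}
\item[(a)] $z$ inverts $\Theta(k)$;
\item[(b)] if $u$ inverts $v$, then $\Theta(u)$ inverts $\Theta(v)$;
\item[(c)] $\|\Theta^n(k)\|\leq C\mu^n$, with $C$ independent of $k$
and $n$.
\end{itemize}

We construct $\Gamma$ as an increasing union of countable subgroups
$L_n$. Let $L_0$ be a dense countable subgroup containing $L$ and the
elements $z,T,S$ of each chosen tube. We put in $L_{n+1}$:
\begin{itemize}
\item the images of $L_n$ under $A$;
\item for each $g\in L_n$, the factors of a decomposition of $g$ into
elements supported in the sets $U\times J'$ (Lemma \ref{lem
fragmentation});
\item for each chosen tube, the elements $\Pi_S(k)$, $\Alt_z(k)$ and
$\Theta(k)$, for the $k\in L_n$ supported in $U\times J'$,
$U\times J$ and $U\times I$ respectively;
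\item enough elements to ensure that every pseudo-ordering of $L_n$
which extends to $L_{n+1}$ extends to $H$.
\end{itemize}
The last requirement can be met with countably many elements. Indeed,
for a finite set $E\subset H$, the pseudo-orderings of $L_n$ which do
not extend to $\langle L_n,E\rangle$ form an open set. By
compactness, these open sets cover the pseudo-orderings which do not
extend to $H$, and by second countability countably many of them
suffice. Now any pseudo-ordering of $\Gamma=\bigcup L_n$ agrees on
each $L_n$ with a pseudo-ordering of $H$. By compactness again,
$\Gamma$ is saturated.

Fix one of the chosen tubes, and let $\gamma_0,\gamma_1,\ldots$ be
the elements of $\Gamma$ supported in $U\times J$. Put
$f_n=\Theta^n(\Alt_z(\gamma_n))\in\Gamma$. If $I_n$ denotes the union
of the intervals $z^{j_1}T\cdots z^{j_n}T(I)$, then $f_n$ is
supported in $U\times(I_n\setminus I_{n+1})$. By (c), we can define
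$$F=\prod_{n\geq0}f_n .$$
By (a) and (b), $\Theta^n(z)\in\Gamma$ inverts $f_m$ for every
$m\geq n$, so it inverts $F(f_0\cdots f_{n-1})^{-1}$. By (c), $F$ is
controlled by $\Gamma$.

On $U\times T^n(J)$, the element $F$ coincides with
$T^n\gamma_nT^{-n}$. Since $S$ is supported in $U\times J$, this
gives $[T^{-n}FT^n,S]=[\gamma_n,S]$. If $k\in\Gamma$ is supported in
$U\times J'$, then $\Pi_S(k)$ is one of the $\gamma_n$, and so
$k=[\Pi_S(k),S]\in\langle T,S,F\rangle$. As the tube varies, these
elements $k$ generate $\Gamma$. $\hfill\square$

\vsp

We deduce Theorems \ref{teo main} and \ref{teo general} for flows
without fixed points, in a more precise form.

\begin{cor}\label{cor nonsingular} {\em Every countable subgroup of
$H(X)$ lies in a finitely generated subgroup $G$ for which
$\{\rho_x|_G:x\in X\}$ is a Deroin space, and $x\mapsto\rho_x|_G$ is
an isomorphism of flows.}
\end{cor}

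\noindent{\em Proof:} Let $G$ be the finitely generated group given
by Proposition \ref{prop generation}, with $A$ trivial. The map
$x\mapsto\rho_x|_G$ is continuous and commutes with the flows. By
Proposition \ref{prop rigid}, it is injective and its image satisfies
Definition \ref{def deroin}. $\hfill\square$

\vs

\noindent{\em Proof of Corollary \ref{cor moduli}:} By Theorem
\ref{teo deroin}, the space of semi-conjugacy classes is the orbit
space of $\D(G)$. If it is Hausdorff, it is compact and metrizable.
The reversal preserves no orbit, so it induces a fixed-point-free
involution. Conversely, given a compact metrizable $K$ with such an
involution $\iota$, apply Corollary \ref{cor nonsingular} to
$X=K\times\R/\Z$, with $\sigma(k,t)=(\iota(k),-t)$. $\hfill\square$

\section{Proof of Theorem \ref{teo general}}\label{sec proof}

Let $Y$ be a flow with a spherical reversal $\sigma$. By Corollary
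\ref{cor nonsingular} we may assume that its fixed point set $\Sigma$
is a sphere $S^{n-1}$, $n\geq1$. We also assume that
$Y^\circ\neq\emptyset$, since otherwise $G=\Z^n$ works.

We first construct functions on $Y^\circ$ which vary at a definite
rate along the orbits, even close to $\Sigma$. The first step is a
corrugation argument in the style of Nash and Gromov \cite{gromov}.

\begin{lem} {\em After slowing down the flow by a $\sigma$-invariant
function, there is a smooth $\varphi:Y^\circ\to\R^4$ such that
$\varphi'$ never vanishes and $|\varphi''|\leq|\varphi'|$.}
\end{lem}

\noindent{\em Proof:} For each $y\in Y^\circ$ there is a smooth real
function $\theta$ with $\theta'(y)\neq0$: take $f$ smooth with
$f(y+s)\neq f(y)$, and $\theta=\int_0^sf(\cdot+t)\,dt$. So we can
cover $Y^\circ$ by compact sets $K_1,K_2,\ldots$, having a locally
finite family of open neighborhoods $V_1,V_2,\ldots$, and find smooth
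functions $\theta_m$ with $\theta_m'\neq0$ on $V_m$.

Identify $\R^4$ with the quaternions. We construct smooth maps
$\varphi_m:Y^\circ\to\R^4$ and continuous maps $q_m:Y^\circ\to S^3$
such that $\varphi_m=\varphi_{m-1}$ outside $V_m$, and $\varphi_m'$
is a positive multiple of $q_m$ on $L_m=K_1\cup\cdots\cup K_m$. We
start with $\varphi_0=0$ and $q_0=1$. For the inductive step, choose
a smooth real function $\beta$ with compact support in $V_m$, which
does not vanish on $K_m$. For every real $s$, the vector
$$w(s)=\varphi_{m-1}'+\beta\theta_m'\,({\bf i}\cos s+{\bf j}\sin
s)\,q_{m-1}$$
has a positive component along $q_{m-1}$ on $L_{m-1}$. If $\beta$ is
large enough on $K_m$, it has there a non-zero component orthogonal
to $q_{m-1}$. So on $L_m$ it avoids the half-line
$\R_{\leq0}\,q_{m-1}$. Take a smooth approximation $\tilde q$ of
$q_{m-1}$, then a large number $\nu$, and put
$$\varphi_m=\varphi_{m-1}+\nu^{-1}\beta\,({\bf i}\sin\nu\theta_m-{\bf
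j}\cos\nu\theta_m)\,\tilde q .$$
Then $\varphi_m'$ is uniformly close to $w(\nu\theta_m)$, so it
avoids $\R_{\leq0}\,q_{m-1}$ on a neighborhood of $L_m$. We let $q_m$
be the normalization of $(1-\chi)q_{m-1}+\chi\varphi_m'$, where
$\chi$ is a cut-off function supported in this neighborhood and equal
to $1$ on $L_m$.

The sequence $\varphi_m$ is locally eventually constant, and its
limit $\varphi$ has nowhere vanishing derivative. Now choose a
smooth, $\sigma$-invariant $\delta:Y^\circ\to(0,1]$ with
$|\delta'|+\delta|\varphi''|/|\varphi'|\leq1$. (Take a locally finite
sum of compactly supported functions with small enough coefficients.)
For the flow slowed down by $\delta$, the first two derivatives of
$\varphi$ are $\delta\varphi'$ and
$\delta\delta'\varphi'+\delta^2\varphi''$, which satisfy the required
inequality. $\hfill\square$

\vsp

From now on $y+t$ denotes this new flow. We fix a closed hyperbolic
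$5$-manifold $M$ \cite{borel}, with distance $d$.

\begin{lem}\label{lem psi} {\em There is $\kappa>0$ with the
following property. Let $\varepsilon:Y^\circ\to(0,1]$ be smooth with
$|\varepsilon'|\leq1$, and let $\Psi$ be the flow slowed down by
$\varepsilon$. Then there is a continuous
$\psi_\varepsilon:Y^\circ\to M$ such that
$$\kappa|t|\leq d(\psi_\varepsilon(\Psi^ty),\psi_\varepsilon(y))\leq
3|t|\qquad(y\in Y^\circ,\ |t|\leq\kappa).$$}
\end{lem}

\noindent{\em Proof:} Put $w=\varepsilon|\varphi'|$, the speed of
$\varphi$ along $\Psi$. We view $(\varphi,w)$ as a map to the upper
half-space $\R^4\times\R_{>0}$. Along $\Psi$, the derivative of
$\log w$ has absolute value at most $2$, and the direction
$\varphi'/|\varphi'|$ turns with speed at most $1$. So $(\varphi,w)$
has hyperbolic speed at most $\sqrt5$. Moreover, for $|t|\leq1/2$,
the ratio $w(\Psi^ty)/w(y)$ lies in $[1/e,e]$, and
$|\varphi(\Psi^ty)-\varphi(y)|\geq w(y)|t|/(2e)$. The hyperbolic
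distance covered in time $t$ is therefore at least a universal
multiple of $|t|$. Let $\psi_\varepsilon$ be the projection of
$(\varphi,w)$ to $M$, and take $\kappa$ small with respect to this
constant and to the injectivity radius of $M$. $\hfill\square$

\vsp

We next define the elements which will act on the fixed points. Take
an equivariant homeomorphism from $\Sigma$ to the unit sphere of
$\R^n$, extend it continuously to $Y$, and make it odd under
$\sigma$. After convolution with an even kernel and rescaling, we get
a smooth map $v:Y\to\R^n$ such that $v\circ\sigma=-v$,
$|v|\leq\kappa$, $|v'|\leq1/2$, and $v$ sends $\Sigma$
homeomorphically onto a sphere centered at the origin. Define
$a_1,\ldots,a_n\in H(Y)$ by $\tau_{a_i}=v_i$, and let $A$ be the
group they generate.

For $y\in\Sigma$ the action $\rho_y$ is by translations, so the
functions $\tau_{[a_i,a_j]}$ vanish on $\Sigma$. Let $\eta\geq0$ be a
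continuous $\sigma$-invariant function on $Y$, vanishing exactly on
$\Sigma$, which bounds all the $|\tau_{[a_i,a_j]}|$. Convolving
$\sup_te^{-|t|}\eta(y+t)$ with an even kernel and rescaling, we get a
smooth $\sigma$-invariant function $\varepsilon:Y\to[0,1]$, vanishing
exactly on $\Sigma$, such that for some constant $C$
\begin{equation}\label{eq epsilon}
\varepsilon(y+t)\leq e^{|t|}\varepsilon(y),\qquad
|\tau_{[a_i,a_j]}|\leq C\varepsilon .
\end{equation}
In particular $|\varepsilon'|\leq1$. Let $\Psi$ be the flow slowed
down by $\varepsilon$.

\begin{prop}\label{prop compactification} {\em There is a metrizable
compactification $X$ of $Y^\circ$, to which $\Psi$, $\sigma$ and the
action of $A$ extend, with the following properties. We write
$\rho^X_x$ and $\|\cdot\|_X$ for the actions and the norm of $H(X)$.
\begin{enumerate}
\item $\Psi$ has no fixed point in $X$, and $\sigma$ is a reversal of
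it.
\item Restriction to $Y^\circ$ embeds $H(X)$ in $H(Y)$. The image
contains the $[a_i,a_j]$, and its elements satisfy $\tau_g=0$ on
$\Sigma$.
\item $A$ normalizes $H(X)$. For $a\in A$ there are a constant $C_a$
and increasing homeomorphisms $\theta_{a,x}$ of $\R$ such that, for
all $g\in H(X)$ and $x\in X$,
$$\|aga^{-1}\|_X\leq C_a\|g\|_X,\qquad
\rho^X_{a(x)}(aga^{-1})=\theta_{a,x}\circ\rho^X_x(g)\circ
\theta_{a,x}^{-1}.$$
\item If $x\in X\setminus Y^\circ$, then some $a_i(x)$ does not lie
on the $\Psi$-orbit of $x$.
\end{enumerate}}
\end{prop}

\noindent{\em Proof:} For $a\in A$ and $y\in Y^\circ$, let
$\theta_{a,y}$ be the increasing homeomorphism fixing $0$ such that
$a(\Psi^ty)=\Psi^{\theta_{a,y}(t)}(a(y))$. The derivative of
$\rho_y(a)$ and, by (\ref{eq epsilon}), the ratio
$\varepsilon/\varepsilon\circ a$ are bounded above and away from $0$.
So $\theta_{a,y}$ is $C_a$-bi-Lipschitz, with $C_a$ independent of
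$y$. Since
$\theta_{a,\Psi^sy}(t)=\theta_{a,y}(s+t)-\theta_{a,y}(s)$, the
function $y\mapsto\theta_{a,y}(t)$ is bounded and Lipschitz along
$\Psi$. For $b=[a_i,a_j]$, let $\tau^X_b(y)=\lambda_y(\tau_b(y))$ be
the displacement of $b$ measured in the time of $\Psi$. It is bounded
by (\ref{eq epsilon}), and
\begin{equation}\label{eq commutator}
t+\tau^X_b(\Psi^ty)=\tau^X_b(y)+\theta_{b,y}(t).
\end{equation}

Consider the bounded continuous functions on $Y^\circ$ which are
uniformly continuous along $\Psi$. They form an algebra invariant
under $\Psi$, $\sigma$ and $A$. It contains the continuous functions
on $Y$, the pull-backs of continuous functions on $M$ by $\psi_1$ and
$\psi_\varepsilon$ (Lemma \ref{lem psi}), the functions
$y\mapsto\theta_{a,y}(t)$ for $a\in A$ and $t\in\Q$, and the
functions $\tau^X_b$. The closed invariant subalgebra that these
generate is separable, and we let $X$ be its spectrum. Then $\Psi$
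extends to a continuous flow on $X$, and $\sigma$ and $A$ extend by
homeomorphisms. All the functions above extend continuously, and so
does $(y,t)\mapsto\theta_{a,y}(t)$. The inclusion of $Y^\circ$
extends to a continuous map $X\to Y$, which commutes with $\sigma$
and sends $X\setminus Y^\circ$ into $\Sigma$.

It follows that $\sigma$ has no fixed point in $X$. The lower bound
for $\psi_\varepsilon$ in Lemma \ref{lem psi} passes to $X$, so
$\Psi$ has none either. This proves statement 1.

A segment of given length for $\Psi$ starting at $y$ has a length for
the flow $y+t$ which tends to $0$ as $y$ tends to $\Sigma$. So each
element of $H(X)$, restricted to $Y^\circ$, extends to an element of
$H(Y)$ vanishing on $\Sigma$. This homomorphism is injective because
$Y^\circ$ is dense in $X$. By (\ref{eq commutator}), $\tau_b^X$
defines an element of $H(X)$. This proves statement 2.

If $g\in H(X)$ has displacement $\tau^X_g$, then the displacement of
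$aga^{-1}$ at $a(y)$, in the time of $\Psi$, is
$\theta_{a,y}(\tau^X_g(y))$. This extends continuously to $X$, and
the formulas of statement 3 pass from $Y^\circ$ to $X$ by continuity.

Finally, let $x\in X\setminus Y^\circ$ be the limit of
$y_m\in Y^\circ$. Then $y_m$ tends to a point of $\Sigma$, so by the
remark on lengths of segments, $\psi_1$ is constant on the
$\Psi$-orbit of $x$. On the other hand,
$d(\psi_1(a_i(y_m)),\psi_1(y_m))\geq\kappa|v_i(y_m)|$, and $v$ does
not vanish on $\Sigma$. So $\psi_1(a_i(x))\neq\psi_1(x)$ for some
$i$. $\hfill\square$

\vs

We apply Proposition \ref{prop generation} to $H(X)$, with $L$
generated by the $[a_i,a_j]$ and with $A$ acting by conjugation. We
get a saturated subgroup $\Gamma$ and a finite set $E$ of controlled
elements with $\Gamma\subset\langle E\rangle$. Put
$$G=\langle E,a_1,\ldots,a_n\rangle\subset H(Y),\qquad
N=\langle aEa^{-1}:a\in A\rangle\subset H(X).$$
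The group $G$ is finitely generated and left-orderable. The subgroup
$N$ is normal, and $G/N$ is an Abelian group generated by the $a_i$.
By statement 3 above, the elements of $aEa^{-1}$ are controlled by
$\Gamma$, so Proposition \ref{prop rigid} applies to $N$.

We now regard the $\rho_y$, $y\in Y$, as actions of $G$. For
$y\in Y^\circ$, the restriction of $\rho_y$ to $N$ is conjugate to
$\rho^X_y$ by $\lambda_y$, so $\rho_y$ is minimal. For $y\in\Sigma$,
$\rho_y$ is a non-trivial action by translations, so it is minimal or
cyclic.

\begin{lem}\label{lem distinct} {\em No action of $G$ has pointed
semi-conjugacies to $\rho_y$ and to $\rho_{y'}$ with $y\neq y'$.}
\end{lem}

\noindent{\em Proof:} By (\ref{eq sign}) it is enough to find
$g\in G$ with $\tau_g(y)>0>\tau_g(y')$. If $y,y'\in Y^\circ$, this is
in Proposition \ref{prop rigid}. If $y,y'\in\Sigma$, then $v(y)$ and
$v(y')$ are not positively proportional, and we can take $g\in A$. If
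$y\in\Sigma$ and $y'\in Y^\circ$, choose $a\in A$ with $\tau_a(y)>0$.
By minimality there is $\gamma\in N$ with $\tau_{\gamma a}(y')<0$,
while $\tau_{\gamma a}(y)=\tau_a(y)$. $\hfill\square$

\vs

Let $\rho$ be an irreducible action of $G$. There are two cases.

\begin{itemize}
\item{\bf Case 1.} {\em $\rho(N)$ has a fixed point.}

The fixed points of $\rho(N)$ form a closed invariant set, on which
$G$ acts through $G/N$. Extending this action affinely to the
complementary intervals, we see that $\rho$ is semi-conjugate to an
action of the Abelian group $G/N$, hence to an action of $G/N$ by
translations. The latter is given by a non-zero vector of $\R^n$,
which is a positive multiple of $v(y)$ for some $y\in\Sigma$. After
rescaling and translating, we get a pointed semi-conjugacy from
$\rho$ to $\rho_y$.

\item{\bf Case 2.} {\em $\rho(N)$ has no fixed point.}

By Proposition \ref{prop rigid}, there is a pointed semi-conjugacy
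$h_0$ from $\rho|_N$ to some $\rho^X_x|_N$. For $a\in A$, statement 3
of Proposition \ref{prop compactification} shows that
$\theta_{a,x}\circ h_0\circ\rho(a)^{-1}$ is a semi-conjugacy from
$\rho|_N$ to $\rho^X_{a(x)}|_N$. By statement 2 of Proposition
\ref{prop rigid}, $a(x)$ lies on the orbit of $x$. As this holds for
all $a$, the point $x$ belongs to $Y^\circ$. We call it $y$, and put
$h=\lambda_y^{-1}\circ h_0$.

For every $g\in G$, both $h$ and
$h_g=\rho_y(g)^{-1}\circ h\circ\rho(g)$ are semi-conjugacies from
$\rho|_N$ to $\rho_y|_N$, so they are continuous. By Proposition
\ref{prop rigid} again, $h_g-h$ takes its values in the discrete
group $\{p:y+p=y\}$. It is thus a constant $p(g)$. Translation by
$p(g)$ commutes with $\rho_y(G)$, so
$$h\circ\rho(g)=\rho_y(g)\circ h+p(g),$$
and $p$ is a homomorphism vanishing on $N$.

If $p=0$, then $h$ is a pointed semi-conjugacy from $\rho$ to
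$\rho_y$. Otherwise $y$ is periodic, and $\rho$ is semi-conjugate to
the twisted action $g\mapsto\rho_y(g)+p(g)$. This action commutes
with a translation. It agrees with $\rho_y$ on $N$, so it is minimal,
and it has non-trivial elements with fixed points, so it is not
conjugate to an action by translations. By (\ref{eq retraction}),
$r(\rho)$ lies on a periodic orbit of $\D(G)$.
\end{itemize}

We can now conclude. The map $y\mapsto r(\rho_y)$ is continuous, and
it is injective by Lemma \ref{lem distinct}. Since $\rho_y$ is
minimal or is an action by translations, (\ref{eq retraction}) shows
that this map is an equivalence from $Y$ onto a closed invariant
subset of $\D(G)$. By the two cases above, every point outside this
subset lies on a periodic orbit, and there is no such point if $Y$
has no periodic orbit. This proves Theorem \ref{teo general}, and
with it Theorem \ref{teo main}. $\hfill\square$

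\end{document}
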